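# Gravitational collapse in (3+1)-dimensional Eddington-inspired Born-Infeld gravity: light dust clouds form naked singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We investigate inhomogeneous spherical dust collapse in (3+1)-dimensional Eddington-inspired Born-Infeld (EiBI) gravity, using the full field equations with zero cosmological constant. For positive coupling $\kappa$, a cloud of mass $M$ can reach its horizon without a visible singularity only if $\kappa N_*^2\le 2M^3V$. Here $N_*$ is the rest mass initially outside the radius $2M$, and $V$ is a free-fall time fixed by the initial data. If the inequality fails and a mild condition holds at the surface, the curvature of the physical metric becomes unbounded in a region visible from infinity. In particular, every regular density profile of small enough amplitude, released from rest, forms a globally naked singularity. Large, nearly homogeneous clouds form black holes instead. For negative $\kappa$, the sign that covers the singularity in (2+1) dimensions, data at rest have no smooth evolution unless the density is analytic.

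## I. Introduction

Spherical dust collapse is the standard test case for cosmic censorship. In general relativity (GR) a homogeneous cloud forms a black hole [1], while suitable inhomogeneous clouds form naked singularities [2]. The equations contain no length scale, so enlarging a cloud does not change its fate.

EiBI gravity [3] has a coupling $\kappa$ with the dimension of length squared, and it agrees with GR in vacuum. Shaikh and Joshi [4] solved its equations for inhomogeneous dust in (2+1) dimensions. They found naked singularities for $\kappa>0$ and covered ones for $\kappa<0$, and they proposed the extension to (3+1) dimensions. The difficulty is that dust then acquires an effective pressure [5], so the shells no longer evolve independently.

The studies of the (3+1)-dimensional problem known to us use approximations. Pani, Cardoso and Delsate [6] evolved the Newtonian limit with artificial viscosity and found regular stars for every $\kappa>0$. Homogeneous collapse was treated to first order in $\kappa$ in [7], and cosmological overdensities were treated in a quasi-static approximation in [8]. Pani and Sotiriou [9] found curvature singularities at the surface of static polytropes, but these are not evolved from regular data.

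Our aim is to decide the outcome in the exact theory for a large class of data. The mechanism is as follows. A regular physical metric forces the surface of the cloud to fall freely, while the effective pressure limits the rate at which rest mass can enter a small sphere. For a light cloud these two requirements conflict before the surface reaches the horizon (Sec. IV). We prove that the conflict produces unbounded curvature visible from infinity (Sec. V), and that large clouds can avoid it (Sec. VI). Negative $\kappa$ is treated in Sec. VII.

Several ideas are borrowed. The use of a freely moving vacuum boundary to exclude global smooth flows is due to Makino, Ukai and Kawashima [10] and, with Newtonian gravity, to Makino and Perthame [11]. Pan and Smoller [12] gave a special-relativistic version. The variable that regularizes the equations in vacuum is that of [10], used in GR by Rendall [13]. Our inequality (2.5) has the form of a hypothesis used by Flanagan, Marolf and Wald [14] for entropy bounds. Combining Raychaudhuri monotonicity with a continuation criterion follows Dafermos [15].

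## II. Eddington-inspired Born-Infeld gravity

We set $8\pi G$ and the speed of light to one. With zero cosmological constant, the field equations are [3]

$$
q_{\mu\nu}=g_{\mu\nu}+\kappa R_{\mu\nu}(q),\qquad \sqrt{-q}\,q^{\mu\nu}=\sqrt{-g}\,(g^{\mu\nu}-\kappa T^{\mu\nu}). \tag{2.1}
$$

Matter and light move in the physical metric $g$, and $q$ is auxiliary. For dust, $T^{\mu\nu}=\rho u^\mu u^\nu$, the second equation gives

$$
q_{\mu\nu}=-\alpha^2u_\mu u_\nu+\alpha^{-2}(g_{\mu\nu}+u_\mu u_\nu),\qquad \alpha=(1+\kappa\rho)^{-1/4}. \tag{2.2}
$$

In a $q$-orthonormal frame with time leg $u/\alpha$, the first equation reads $R_{00}=(\alpha^{-2}-1)/\kappa$, $R_{0i}=0$ and $R_{ij}=(1-\alpha^2)\delta_{ij}/\kappa$. Thus, as in [5], $q$ obeys Einstein's equations for a perfect fluid with energy density and pressure

$$
\epsilon=\frac{(1-\alpha^2)(1+3\alpha^2)}{2\kappa\alpha^2},\qquad p=\frac{(1-\alpha^2)^2}{2\kappa\alpha^2}. \tag{2.3}
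$$

Its rest-mass density $n$ and sound speed $c$ satisfy

$$
n=\alpha^3\rho=\alpha(\epsilon+p),\qquad c^2=\frac{dp}{d\epsilon}=-\frac{d\ln\alpha}{d\ln n}=\frac{\kappa\rho}{4+\kappa\rho}. \tag{2.4}
$$

Until Sec. VII we take $\kappa>0$. Then $\alpha\le1$ and $c<1$, and

$$
0\le p\le\epsilon\le\rho,\qquad \kappa n^2=(1-\alpha^4)(\epsilon+p)\le\epsilon+p. \tag{2.5}
$$

The last inequality says that compressing a given rest mass costs an energy density quadratic in $n$.

## III. Inhomogeneous dust collapse in (3+1) dimensions

Dust follows geodesics of $g$. In comoving coordinates we can therefore write

$$
ds_g^2=-dt^2+b^2dr^2+S^2d\Omega^2,\qquad ds_q^2=-\alpha^2dt^2+e^{2\psi}dr^2+R^2d\Omega^2, \tag{3.1}
$$

with $b=\alpha e^\psi$, $S=\alpha R$ and $R(0,r)=r$. Dots and primes denote $\partial_t$ and $\partial_r$. The product $\rho bS^2=ne^\psi R^2$ is independent of $t$, and the rest mass inside the shell $r$ is

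$$
N(r)=\tfrac12\int_0^r ne^\psi R^2\,dr. \tag{3.2}
$$

Define $U=\dot R/\alpha$, $\Gamma=e^{-\psi}R'$, and the mass function $m$ by $\Gamma^2=1+U^2-2m/R$. Einstein's equations for $q$ take the Misner-Sharp form [16]

$$
m'=\tfrac12\epsilon R^2R',\qquad \dot m=-\tfrac12pR^2\dot R,\qquad \dot\psi R'=\alpha U', \tag{3.3}
$$

$$
\dot U=\Gamma e^{-\psi}\alpha'-\alpha\Big(\frac m{R^2}+\frac{pR}2\Big),\qquad \dot\Gamma=Ue^{-\psi}\alpha'. \tag{3.4}
$$

**Initial data.** A *regular cloud* consists of a density $\rho_0$ and a radial velocity $U_0$ on the ball $r\le R_0$, with three properties:

1. $\sqrt{\rho_0}$ and the velocity field are smooth on the closed ball.
2. $\rho_0>0$ inside the ball and $\rho_0(R_0)=0$.
3. $2m<r$ for $r>0$.

Smooth solutions are understood in the same sense, with $b$ and $S/r$ positive. The density vanishes at least quadratically at the surface. This is natural, since a nonzero slope would give $S=\alpha R$ a kink and the curvature of $g$ a delta function.

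At the surface $R=R_b(t)$ we have $\alpha=1$ and $\alpha'=p=0$. Hence $m=M$ and $\Gamma=\Gamma_b>0$ are constant there, and $\ddot R_b=-M/R_b^2$. The surface is thus a radial geodesic of the Schwarzschild exterior, to which both metrics match without a surface layer.

We call the cloud *collapsing* if $\Gamma_b<1$ or $U_0(R_0)\le0$. The geodesic then reaches $R=2M$ at a finite proper time $t_H$, which is determined by the data.

**Local evolution.** Put

$$
w=\sqrt{\kappa\rho},\qquad c=\frac{w}{\sqrt{4+w^2}},\qquad z=\int_0^w\frac{\sqrt{4+s^2}}{2(1+s^2)}\,ds,
$$

so that $dz=c\,d\ln n$. Where $\Gamma>0$, use $t$ and $\mathbf x\in\mathbb R^3$, with $|\mathbf x|=R$, as coordinates. Let $\mathbf U=U\mathbf x/R$, $\mathbf E=m\mathbf x/R^3$ and $D=\partial_t+\alpha\mathbf U\cdot\nabla$. The equations become

$$
\begin{aligned}
Dz+\alpha c\,\nabla\!\cdot\mathbf U&=0,\\
D\mathbf U+\alpha c\,\Gamma^2\nabla z&=-\alpha(\mathbf E+\tfrac12p\,\mathbf x),\\
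\partial_t\mathbf E&=-\tfrac12\alpha(\epsilon+p)\mathbf U,
\end{aligned} \tag{3.5}
$$

where $\Gamma^2=1+|\mathbf U|^2-2\mathbf x\cdot\mathbf E$. The constraint $\nabla\cdot\mathbf E=\epsilon/2$ is preserved, because $\alpha\,dp=-(\epsilon+p)\,d\alpha$. Conversely, a spherical solution of (3.5) and the constraint gives a solution of (3.3) and (3.4), with $e^\psi=R'/\Gamma$.

After its first equation is multiplied by $\Gamma^2$, the system (3.5) is symmetric hyperbolic. Its coefficients are smooth at the center and for either sign of $w$. Such systems have unique smooth local solutions with finite propagation speed [17]. We apply this after extending the data smoothly past $R_0$.

Away from the center, the third equation can be replaced by $Dm=-\frac12\alpha pR^2U$. This gives a one-dimensional system for $W=(z,U,m)$, with

$$
\text{speeds }\ \alpha(U\pm c\Gamma),\ \ \alpha U\qquad\text{and left eigenvectors }\ (\Gamma,\pm1,0),\ \ (0,0,1). \tag{3.6}
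$$

Here too the constraint obeys a homogeneous transport equation. The speeds lie strictly between the null speeds $\alpha(U\pm\Gamma)$ of $q$. At the surface all three equal $\dot R_b$, so the solution in the cloud does not depend on the extension.

**Continuation.** Suppose that on the whole cloud, for $0\le t<t_1$, the radius $R_b$ is bounded above and away from zero, and

$$
\|\sqrt\rho\|_{C^1}+\|\mathbf U\|_{C^1}+\sup\Gamma^{-1}\le K. \tag{3.7}
$$

We claim that, for each $k\ge2$, the norm

$$
\mathcal F_k=\|z\|_{H^k}+\|\mathbf U\|_{H^k}+\|\sqrt\rho\|_{H^{k-1}} \tag{3.8}
$$

stays bounded, uniformly for $\kappa$ in any interval $(0,\kappa_0]$.

Apply the $H^k$ energy estimate [17] to the first two equations of (3.5) on the ball $R\le R_b(t)$. Apply the $H^{k-1}$ estimate to the first equation, rewritten as

$$
D\sqrt\rho=-\frac{2\alpha(1+w^2)}{4+w^2}\,\sqrt\rho\;\nabla\!\cdot\mathbf U .
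$$

There are no boundary terms, since the boundary moves with the flow and $c=0$ on it. The field $\mathbf E$ is the gradient of the Dirichlet solution of $\Delta\phi=\epsilon/2$. It is bounded in $C^1$, and $\|\mathbf E\|_{H^k}\le C\|\epsilon\|_{H^{k-1}}$.

Moreover, $\epsilon/\rho$ and $\kappa p/w^4$ are smooth functions of $w$, and $|w|\le K\sqrt\kappa$. The Moser inequalities therefore bound both $\|\epsilon\|_{H^{k-1}}$ and $\|p\|_{H^k}$ by $C\mathcal F_k$, uniformly in $\kappa$. Gronwall's inequality proves the claim. In particular, under (3.7) the solution extends smoothly beyond $t_1$.

## IV. Apparent horizons and a bound on the collapse

Consider a regular collapsing cloud. By a *ray* we mean an integral curve of one of the $q$-null fields

$$
L_\pm=\alpha^{-1}\partial_t\pm e^{-\psi}\partial_r,\qquad L_\pm R=U\pm\Gamma .
$$

For $0<s<t_H$, let $\gamma_s$ be the outgoing ray that meets the surface at $t=s$, followed back to the center or to the initial slice. Let $\mathcal D_s$ be the part of the cloud on and to the past of $\gamma_s$. Let $s_*\le t_H$ be the supremum of those $s$ for which a smooth solution exists on $\mathcal D_s$, and put $\mathcal D_*=\bigcup_{s<s_*}\mathcal D_s$. Local existence gives $s_*>0$. We assume nothing outside $\mathcal D_*$. For instance, a small black hole may form near the center.

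All of $\mathcal D_*$ is visible from infinity. Outgoing light, which moves in $g$, has $dr/dt=1/b$, while the rays have $dr/dt=\alpha^2/b\le1/b$. Light from any point of $\mathcal D_s$ therefore leaves the surface no later than $t=s$, at a radius greater than $2M$.

For an affinely parametrized radial $q$-null vector $k$, the Raychaudhuri equation gives

$$
k(kR)=-\tfrac12R\,R_{\mu\nu}(q)k^\mu k^\nu\le0. \tag{4.1}
$$

Every outgoing ray in $\mathcal D_*$ ends on the surface, where $U+\Gamma>0$. Every ingoing ray starts on the surface or on the initial slice, where $U-\Gamma<0$. By (4.1), both signs hold along the entire rays. Hence

$$
\Gamma>|U|\quad\text{in }\mathcal D_*, \tag{4.2}
$$

and $q$ has no apparent horizon there.

We now introduce an advanced time $v$ with $L_-v=0$ and $v(0,0)=0$. We normalize it by requiring that

$$
\Phi\equiv\tfrac12(\Gamma-U)L_+v
$$

equal one on the initial slice and on the surface. Then $0\le v\le V$ in $\mathcal D_*$, where

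$$
V=\int_0^{R_0}\frac{dr}{\Gamma_0(\Gamma_0-U_0)}+\int_0^{t_H}\frac{dt}{\Gamma_b-\dot R_b} \tag{4.3}
$$

and $\Gamma_0=\Gamma(0,r)$. This number is finite and depends only on the data. Its second term is the Eddington-Finkelstein time taken by the surface to fall to the horizon.

The vector $k^\mu=-q^{\mu\nu}\partial_\nu v=\frac12(L_+v)L_-^\mu$ is affinely parametrized, and $kR=-\Phi$. Equation (4.1) therefore gives $\Phi\ge1$ throughout $\mathcal D_*$.

Along an outgoing ray, (3.2) and (3.3) give $L_+N=\frac12nR^2$ and

$$
L_+m=\tfrac14R^2\big[(\epsilon+p)(\Gamma-U)+(\epsilon-p)(\Gamma+U)\big]\ge\tfrac14\kappa n^2R^2(\Gamma-U), \tag{4.4}
$$

where we used (2.5) and (4.2). In particular, $0\le m\le M$. Multiplying by $L_+v\ge2/(\Gamma-U)$, we find

$$
\kappa\,(L_+N)^2\le\tfrac12R^2\,(L_+m)(L_+v). \tag{4.5}
$$

Take the square root and integrate along the ray, from its start to a point $(t,r)$. Since $R$ increases along the ray, it is at most $R(t,r)$ on this segment, and the starting shell has a label at most $R(t,r)$. The Cauchy-Schwarz inequality yields

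$$
N(r)\le N\big(R(t,r)\big)+R(t,r)\sqrt{\frac{MV}{2\kappa}}\qquad\text{in }\mathcal D_*. \tag{4.6}
$$

Here $N$ is taken to be constant for arguments beyond $R_0$.

The right side of (4.6) vanishes as $R\to0$. Thus, for every $r_1>0$, the radius $R$ is bounded away from zero on $\mathcal D_*\cap\{r\ge r_1\}$. Also, if $s_*=t_H$, we can apply (4.6) on the surface and let $R_b\to2M$. It follows that $s_*<t_H$ whenever

$$
\boxed{\ \kappa N_*^2>2M^3V,\qquad N_*=N(R_0)-N(2M).\ } \tag{4.7}
$$

Such a cloud cannot remain smooth in the visible region until it reaches its horizon.

## V. Spacetime singularities

We next show that this breakdown is a curvature singularity of the physical metric. Write $\partial_\ell=b^{-1}\partial_r$, and denote this derivative by a subscript $\ell$. The orthonormal frame of the dust is parallel along the dust geodesics. In this frame the independent components of the Riemann tensor of $g$ are, up to sign,

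$$
K_1=\frac{\ddot b}b,\quad K_2=\frac{\ddot S}S,\quad K_3=\frac{\partial_tS_\ell}S,\quad K_4=\frac{\dot b\dot S}{bS}-\frac{S_{\ell\ell}}S,\quad K_5=\frac{1+\dot S^2-S_\ell^2}{S^2}.
$$

Assume that $s_*<t_H$ and that all five are bounded on $\mathcal D_*$. We shall extend the solution beyond $\gamma_{s_*}$, which contradicts the definition of $s_*$. Below, $C$ denotes various positive constants.

Both $y=b$ and $y=S/r$ satisfy $|\ddot y|\le Cy$ along each shell, and $t<s_*$. Gronwall's inequality in both time directions gives

$$
C^{-1}\le y+|\dot y|\le C. \tag{5.1}
$$

Differentiating $S=\alpha R$ and using $R_\ell=\Gamma/\alpha$, we also have

$$
\alpha_\ell=\frac{S_\ell-\Gamma}R. \tag{5.2}
$$

Let $t_c$ be the supremum of the times at which the rays $\gamma_s$, $s<s_*$, leave the center. Set $t_c=0$ if none does. The whole slab $t<t_c$ lies in $\mathcal D_*$.

**The center does not focus.** At $r=0$ put $a=b=\lim S/r$, $H=\dot a/a$ and $h=\lim U/R$. To order $R^2$,

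$$
S_\ell=1+\tfrac12\alpha^2R^2(H^2-K_5),\qquad \Gamma=1+\tfrac12R^2(h^2-\tfrac13\epsilon).
$$

Inserting these in (5.2) and (3.4), and using $\rho\propto a^{-3}$, gives

$$
2\alpha\dot h=\alpha^4(H^2-K_5)-3\alpha^2h^2-\alpha^2p,\qquad \alpha h=\tfrac14(1+3\alpha^4)H,\qquad \frac{\dot\alpha}\alpha=\tfrac34(1-\alpha^4)H. \tag{5.3}
$$

Suppose that $a\to0$ as $\delta=t_c-t\to0$. By (5.1), $\dot a$ has a nonzero limit. Hence $\delta H\to-1$, $\delta^2\dot H\to-1$ and $\alpha\to0$.

Multiply the first equation of (5.3) by $\delta^2$. By the other two, its left side tends to $2(-\frac14-\frac3{16})=-\frac78$. Since $\alpha^2p\le1/(2\kappa)$, its right side tends to $-\frac3{16}$. This is a contradiction, so $a$ is bounded away from zero.

**The surface does not focus.** Differentiate the first equation of (3.4) in $r$ at the surface. There $R'=\Gamma_bb$ and $\alpha_{\ell\ell}=-\frac12w_\ell^2$. Because $w^2bS^2$ is conserved, we obtain

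$$
\frac{\ddot b}b=\frac{2M}{R_b^3}-\frac{A}{b^3R_b^2},\qquad A=\frac{R_0^2\,w_0'(R_0)^2}{2\Gamma_b}, \tag{5.4}
$$

where $w_0=\sqrt{\kappa\rho_0}$. If $A>0$, the bound on $K_1$ keeps $b$ away from zero. If $A=0$ and $\dot b(0)=U_0'(R_0)/\Gamma_b\ge0$, then $b$ does not decrease. We therefore assume the edge condition

$$
w_0'(R_0)\ne0\qquad\text{or}\qquad U_0'(R_0)\ge0. \tag{5.5}
$$

On the surface, $S=R_b>2M$ as well.

These lower bounds extend to nearby shells. Up to the time $s_*-\delta$ this follows from continuity, and afterwards $y$ changes by at most $C\delta$, by (5.1). The same argument applies near the center for $t<t_c$.

**The intermediate shells do not focus.** Let $0<r_1\le r\le r_2<R_0$. The conserved quantity $\mu=\kappa\rho bS^2$ is bounded above and away from zero on this range, and

$$
R^4=S^4+\mu S^2/b.
$$

The radius $R$ is bounded above by the maximum of $R_b$, and away from zero by (4.6). Since $b$ and $S$ are bounded above, it follows that

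$$
C^{-1}S^2\le b\le CS^2. \tag{5.6}
$$

Suppose that on some shell $b$ first reaches a small value $\delta$ at time $t$. Then $S\le C\sqrt\delta$, and (5.1) gives $\dot b\le-C^{-1}$. At the earlier time $t-\sqrt\delta$ we thus have $b\ge C^{-1}\sqrt\delta$, while still $S\le C\sqrt\delta$. For small $\delta$ this contradicts (5.6).

We conclude that $b$ and $S/r$ are bounded away from zero on the slab $t<t_c$, and on $\mathcal D_*\cap\{r\ge r_1\}$ for every $r_1>0$. The following estimates refer to these regions.

**First derivatives are bounded.** By (5.1) and conservation of rest mass, the quantities

$$
\rho,\quad \dot\rho/\rho,\quad \alpha^{-1},\quad \dot\psi,\quad U/R,\quad \partial_RU=\dot\psi/\alpha,\quad \Gamma
$$

are all bounded. Away from the center, (5.2) and the bound on $K_5$ show that $\alpha_\ell$ is bounded. Near the center in the slab, $m\le CR^3$, so both $S_\ell$ and $\Gamma$ are $1+O(R^2)$ uniformly. Hence $\alpha_\ell$ and $\Gamma^{-1}$ are bounded there too.

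Equations (3.3) and (3.4) imply

$$
\alpha\Gamma_\ell=\frac{U\dot\psi}\alpha+\frac m{R^2}-\frac{\epsilon R}2,\qquad \dot\Gamma=\alpha U\alpha_\ell, \tag{5.7}
$$

$$
L_+(\Gamma+U)=(\Gamma+U)\Big(\alpha_\ell+\frac{\dot\psi}\alpha\Big)-\frac R2(\epsilon+p)\le C(\Gamma+U).
$$

On the surface, $\Gamma+U$ is bounded away from zero because $s_*<t_H$. Integrating inward along the outgoing rays and using (4.2), we get $\Gamma\ge C^{-1}$ away from the center as well.

It remains to bound $w_\ell$. Since $\alpha_\ell=-\frac12\alpha^5ww_\ell$, only a neighborhood of the surface needs attention. There we adapt Glaeser's argument [18] to $F=1-\alpha\ge0$, which is comparable to $w^2$ and satisfies $|\dot F|\le CF$. By (5.2), (5.7) and the bounds on $K_3$ and $K_4$, the derivatives $\partial_tF_\ell$ and $\partial_\ell F_\ell$ are bounded.

Early times are covered by local existence. At a later point $P$, write $F_\ell=\pm f$ with $f>0$. Follow the ray $d/dt=\partial_t\pm\alpha^2\partial_\ell$ into the past for a time $\theta f$, where $\theta$ is a small constant. On this segment $\pm F_\ell\ge f/2$. The segment therefore misses the surface, where $F_\ell=0$, and it stays in $\mathcal D_*$. Along it,

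$$
\frac{dF}{dt}\ge C^{-1}f-CF.
$$

Since $F\ge0$ at the earlier end, we find $F(P)\ge C^{-1}f^2$. This says that $w^2w_\ell^2\le Cw^2$. Thus $w_\ell$, and with it $\partial_Rw=\alpha w_\ell/\Gamma$, is bounded.

**The solution extends.** Condition (3.7) now holds for $t<t_c$. The solution therefore exists on the whole cloud up to some time $t_2>t_c$. (If $t_c=0$, this is local existence.) The limiting ray leaves the center at $t_c$ or starts on the initial slice. Hence the part of $\mathcal D_*$ with $t\ge t_2$ lies in some region $r\ge r_1>0$.

In that part, $W=(z,U,m)$ is bounded in $C^1$. For $k\ge2$, the derivative $\partial_R^kW$ satisfies a linear system with the principal part (3.6). Its other coefficients and its source are bounded once the lower derivatives are. The eigenvectors in (3.6) are uniformly independent, even where $c=0$. The characteristics run backward to $t=t_2$ without leaving $\mathcal D_*$. Integrating along them bounds all derivatives by induction.

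The solution is thus smooth up to the limiting ray $\gamma_{s_*}$. This ray is spacelike for (3.6), since $|c|<1$. Local existence with data on it extends the solution to $\mathcal D_s$ for some $s>s_*$, which is the required contradiction. Together with Sec. IV, this proves our main result.

> **Theorem.** Let $\kappa>0$, and let a regular collapsing cloud satisfy (4.7) and (5.5). Then $s_*<t_H$, and the Riemann tensor of the physical metric, in the frame of the dust, is unbounded on $\mathcal D_*$. Light from every point of $\mathcal D_*$ reaches infinity before a fixed finite retarded time. The collapse thus forms a globally naked singularity.

Condition (5.5) was used only to keep $b$ away from zero on the surface. If it fails, the only further possibility is that $b\to0$ there as $t\to s_*$. That is a visible shell crossing, at which the expansion of the dust diverges.

Condition (4.7) is a strict inequality between integrals of the data, so no fine tuning is involved. To make it explicit, take a cloud at rest, for which (5.5) is automatic. Let $\rho_m=\max\rho_0$, and assume

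$$
\kappa\rho_m\le1,\qquad \rho_mR_0^2\le\tfrac3{10},\qquad 20\,MR_0^3\le\kappa^2. \tag{5.8}
$$

Initially $m\le\rho_mr^3/6$, so $2m/r\le1/10$ and $m(0,2M)\le10^{-3}M$. Also $N'\ge\alpha m'\ge2^{-1/4}m'$ by (2.4). Hence $N_*^2>0.70\,M^2$.

On the other hand, $t_H<\frac\pi2\sqrt{R_0^3/2M}$, so

$$
V\le\tfrac{10}9R_0+\sqrt{\tfrac{10}9}\;t_H<2.01\sqrt{R_0^3/2M},\qquad 2M^3V<0.64\,\kappa M^2.
$$

Thus (4.7) holds, and **every regular cloud at rest satisfying (5.8) forms a globally naked singularity.** This includes any fixed profile multiplied by a small enough constant. It also includes every cloud at rest with $R_0^2\le\kappa$ and $\kappa\rho_m\le3/10$.

## VI. Nearly homogeneous dust collapse

Black holes do form when the cloud is large compared with $\sqrt\kappa$. Fix a cloud at rest with nonincreasing $\rho_0$, and put $\bar m=\frac12\int_0^r\rho_0r^2dr$ and $\bar M=\bar m(R_0)$. Assume $2\bar m<r$ for $r>0$. The evolution of this cloud in GR is

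$$
R=r\,\chi\big(t/T(r)\big),\qquad T(r)=\frac\pi2\sqrt{\frac{r^3}{2\bar m}},\qquad \Gamma^2=1-\frac{2\bar m}r, \tag{6.1}
$$

where the cycloid $\chi$ decreases from $1$ to $0$ on $[0,1]$. Since $T'\ge0$, no shells cross, and the solution is smooth for $t<T(0)$.

The surface reaches $2\bar M$ at a time $\bar t_H$, and the ratio $\bar t_H/T(R_0)<1$ depends only on $\bar M/R_0$. We assume that $\bar t_H<T(0)$. This is true if the density is constant apart from a thin enough edge, because $T(0)/T(R_0)$ is then close to one. Choose $t_1$ between $\bar t_H$ and $T(0)$.

Now evolve the same $\rho_0$ in EiBI gravity. Let $K$ be twice the largest value that the left side of (3.7) takes for the solution (6.1) on $[0,t_1]$. Suppose that, for a sequence $\kappa_j\to0$, the value $K$ is first reached at times not exceeding $t_1$.

Up to those times, $\mathcal F_5$ is uniformly bounded by Sec. III, and the equations bound the time derivatives. By the Arzelà-Ascoli theorem, a subsequence of $(\sqrt\rho,\mathbf U,\mathbf E)$, pulled back to comoving coordinates, converges in the spatial $C^1$ norm, uniformly in time. The limit has $\alpha=1$ and $p=0$, so it satisfies $\dot m=0$ and $\ddot R=-m/R^2$. It is therefore the solution (6.1), for which the left side of (3.7) is at most $K/2$. This is a contradiction.

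For all small $\kappa>0$ the solution is thus smooth up to $t_1$. Since $M\to\bar M$, we also have $t_H<t_1$. A signal that escapes must leave the surface before $t_H$, and $t$ increases along causal curves in the cloud. The part of the cloud visible from infinity therefore has bounded curvature, and **the end state is a black hole.**

If in addition $\rho_mR_0^2\le3/10$, the same data satisfy (5.8) for $\kappa=R_0^2$. The equations are invariant when all lengths, including $\sqrt\kappa$ and $\rho^{-1/2}$, are rescaled together. At fixed $\kappa$, therefore, a cloud of this shape forms a naked singularity when $R_0=\sqrt\kappa$, and a black hole when $R_0/\sqrt\kappa$ is large enough. In GR it forms a black hole at every size.

## VII. Dust collapse with negative $\kappa$

For $\kappa<0$ and $0<\rho<1/|\kappa|$, equation (2.4) gives $c^2<0$. The effective sound speed of dust is known from perturbation theory [19]. Here its sign has an exact consequence. Where $R>0$ and $\Gamma>0$, the equations in the coordinates $(t,R)$ are

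$$
\begin{aligned}
D\ln n+\alpha(\partial_RU+2U/R)&=0,\\
DU+\alpha c^2\Gamma^2\,\partial_R\ln n&=-\alpha(m/R^2+pR/2),\\
(\partial_t+i\partial_R)m&=\tfrac12R^2\big[i\epsilon-\alpha(\epsilon+p)U\big].
\end{aligned} \tag{7.1}
$$

Regard $m$ as a complex unknown, with its real part used in the coefficients. Then (7.1) is a determined first-order elliptic system with analytic coefficients.

Suppose that data at rest have a smooth evolution for a short time. At $t=0$ we have $U=\partial_tn=\partial_tm=0$. The reflection $(t,U)\to(-t,-U)$ therefore extends the solution across $t=0$ with Lipschitz first derivatives. Solutions of an analytic first-order elliptic system with Hölder continuous first derivatives are analytic [20]. Since $dn/d\rho>0$, the density $\rho_0$ must be real analytic in $R$ wherever $R>0$, $2m<R$ and $0<\rho_0<1/|\kappa|$.

A smooth but nonanalytic change of the density in this range, however small, thus leaves data with no smooth evolution at all.

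## VIII. Conclusions

We have studied inhomogeneous dust collapse in (3+1)-dimensional EiBI gravity without expanding in $\kappa$ or in the field strength. The naked singularities found by Shaikh and Joshi for $\kappa>0$ have a (3+1)-dimensional counterpart. Every regular collapsing cloud that satisfies (4.7) and (5.5) forms one, and this includes arbitrarily weak data at rest. The outcome now depends on size, since large, nearly homogeneous clouds form black holes. Negative $\kappa$, which covers the singularity in (2+1) dimensions, does not give a well-posed initial value problem for smooth data.

Our results are restricted to spherical symmetry and zero cosmological constant. Condition (4.7) is sufficient but not necessary: by (5.4), a steep enough edge also forces $s_*<t_H$, whatever the mass.

We have not located the singularity or found its rate of divergence. We expect it to be typically a shock or a steepening of the surface at finite density, but we have not proved this. That picture would be consistent with the bounded densities found in [6], where artificial viscosity smooths such fronts. A shock is admissible for the auxiliary metric, but by (2.2) it makes the physical metric discontinuous. The sharp boundary between the two outcomes for $\kappa>0$ remains open.
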